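\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sh}{Sh}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\de{\delta}
\def\La{\Lambda}\def\G{\Gamma}\def\i{^{-1}}
\def\ca{\mathcal A}\def\ct{\mathcal T}\def\bg{\mathbf g}\def\bh{\mathbf h}
\def\<{\langle}\def\>{\rangle}
\newcommand{\BC}{\textup{(\textbf{BC})}}

\begin{document}

\title[The conjugacy problem for twin building lattices]{The conjugacy problem for twin building lattices with virtually free Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the conjugacy problem in symmetrizable Kac-Moody groups over finite fields whose Weyl group is virtually free and whose diagram has no subdiagram of type $A_2^{(2)}$. The proof works for every recursively presented group with a root group datum of virtually free type, finite root groups and finite torus, provided that distant nested root groups commute. We show that this proviso cannot be dropped, by constructing a twin tree lattice with solvable word problem and unsolvable conjugacy problem.
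\end{abstract}

\maketitle

\section*{Introduction}

Dehn's conjugacy problem is solvable for the main classes of lattices in non-positive curvature. For groups acting properly and cocompactly on CAT(0) spaces this follows from the convexity of displacement functions \cite[III.$\Gamma$.1]{BH}. For arithmetic groups over number fields it is a theorem of Grunewald and Segal \cite{GS}. For Coxeter groups, Krammer \cite{Kr} gave a polynomial time algorithm.

Kac-Moody groups over finite fields form a family to which neither cocompactness nor, in general, arithmeticity applies. Such a group $\La$ acts properly on a product of two locally finite buildings. When the field is large it is a non-uniform lattice \cite{Re}, and it is then often simple \cite{CR1}, \cite{CR2}. The same construction applies to groups with an abstract root group datum, and the resulting lattices are called \emph{twin building lattices}. We know of no solution in the literature to the conjugacy problem for Kac-Moody groups of indefinite type, nor of an example showing that it can be harder than the word problem for twin building lattices.

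The difficulty lies in the cusps. The points of small displacement of an element $g$ form a convex set, but a path between two of them may go arbitrarily deep into a cusp. There the stabilizers are large finite groups, and their commutation relations create conjugacies which are not visible near the thick part. One needs a computable bound on the depth at which this can happen.

We treat the case where the Weyl group $W$ is virtually free. Recall that the \emph{simultaneous conjugacy problem} asks whether two given finite tuples are conjugate by a single element. Our results are the following.

\begin{thmA}
Let $\La$ be a minimal split Kac-Moody group over a finite field, with symmetrizable generalized Cartan matrix $(a_{ij})$. Assume that $W$ is virtually free and that $(a_{ij},a_{ji})\ne(-1,-4)$ for all $i,j$. Then the simultaneous conjugacy problem in $\La$ is solvable.
\end{thmA}

This applies, for instance, to the simple non-uniform lattices in products of two trees found by Caprace and R\'emy \cite[Theorem 2]{CR2}. Further examples are given in \S\ref{examples}. Theorem A is deduced from an axiomatic statement. The condition \BC\ in it, defined in \S\ref{BC}, says that nested root groups commute when they are far apart.

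\begin{thmB}
Let $\La$ be a recursively presented group with a root group datum whose root groups and torus are finite and whose Weyl group is virtually free. If \BC\ holds, then the simultaneous conjugacy problem in $\La$ is solvable.
\end{thmB}

For twin building lattices in general the answer is negative.

\begin{thmC}
There is a finitely generated twin tree lattice, acting on a product of two trivalent trees, which has solvable word problem and contains an involution whose conjugacy class is not recursive.
\end{thmC}

The proof of Theorem B has two main ingredients:
\begin{itemize}
\item The codistance is additive in the cusps. This lets us move in one factor at a time, and it controls the axes of hyperbolic elements.
\item Deep in a cusp, an element is the product of a part which commutes with everything further out and a part lying in a finite group of bounded order. Hence, modulo the centralizer, an excursion into the cusp can be replaced by one of bounded length.
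\end{itemize}
The second step is analogous to the finiteness of end types for pushdown graphs \cite{MS}.

We do not settle the problem for all Kac-Moody groups. Our argument uses that a path in a tree leaves a branch where it entered it. In particular it says nothing about the $2$-spherical groups of infinite type, which include the finitely presented simple examples.

Section 1 recalls root group data. In section 2 we attach two trees to $\La$, and in section 3 we prove a commutation property. Section 4 contains the bound on the depth. Theorems A and B are proved in section 5, and Theorem C in section 6.

\section{Preliminaries}

\subsection{Notation}
Let $(W,S)$ be an infinite Coxeter system of finite rank. Elements of $W$ are called chambers. We regard roots as half-spaces $\a\subset W$, with complement $-\a$ and reflection $r_\a$. A pair $\{\a,\g\}$ is \emph{prenilpotent} if $\a\cap\g$ and $(-\a)\cap(-\g)$ are non-empty. We then denote by $]\a,\g[$ the set of roots $\de\ne\a,\g$ such that
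\[
\a\cap\g\subset\de,\qquad (-\a)\cap(-\g)\subset-\de .
\]
If $r_\a r_\g$ has finite order, such a $\de$ lies in the plane spanned by $\a$ and $\g$ in the geometric representation. If it has infinite order, then $\a$ and $\g$ are nested, and $\de$ is strictly between them for inclusion.

\subsection{Root group data}\label{rgd}
Let $(\La,(U_\a),T)$ be an RGD system of type $(W,S)$ in the sense of \cite[Chapter 8]{AB}. We always assume that $T$ and the $U_\a$ are finite. Then $\La$ is finitely generated. Set $B_\pm=\<T,U_\a;\ 1\in\pm\a\>$. We use the following standard facts, see \cite[Chapters 6 and 8]{AB}.

(R1) If $\{\a,\g\}$ is prenilpotent and $\a\neq\g$, then $[U_\a,U_\g]\subset\<U_\de;\ \de\in\,]\a,\g[\,\>$.

(R2) There is a subgroup $N$ with $N/T=W$ which permutes the $U_\a$ as $W$ permutes the roots, and $(B_+,B_-,N)$ is a twin BN-pair. In particular $\La=\bigsqcup_{w} B_\epsilon wB_{\epsilon'}$ for all signs $\epsilon,\epsilon'$. The groups $P^\pm_J=B_\pm W_JB_\pm$ satisfy $P^+_J\backslash\La/P^-_{J'}=W_J\backslash W/W_{J'}$.

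(R3) The group $U_\a$ fixes $c^+=cB_+$ if $c\in\a$, and fixes $c^-=cB_-$ if $c\notin\a$. The stabilizer of $(c_1^+,c_2^-)$ is the product, in a suitable order, of $T$ and the finitely many $U_\a$ with $c_1\in\a$, $c_2\notin\a$.

(R4) If $v=wW_J$ is finite, then $L_v=\<T,U_\a;\ r_\a v=v\>$ is a finite group with an RGD system of type $(W_J,J)$. It acts on each of the residues $wP^\pm_J/B_\pm$ as on its own spherical building.

(R5) For each sign, $\La$ is the amalgam of the $P_J^\pm$ with $|J|\le2$ and $W_J$ finite.

Replacing $U_\a$ by $U_{-\a}$ gives an RGD system with the two signs exchanged.

\subsection{Bounded commutation}\label{BC}
We consider the following condition, which is symmetric in the two signs.

\smallskip
\BC: There is an $n$ such that $[U_\a,U_\b]=1$ whenever there is a chain of roots $\a\subsetneq\de_1\subsetneq\dots\subsetneq\de_n\subsetneq\b$.
\smallskip

In rank two this is condition (ii) of \cite[Theorem 1]{CR2}. It puts no restriction on roots whose walls cross.

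\section{The two trees}

From now on $W$ is virtually free.

\subsection{Construction}
By \cite{MT} (see also \cite[\S8.8]{Da}), $W$ is the fundamental group of a finite tree $Y$ of finite standard parabolic subgroups. Explicitly, there are subsets $J_y\subset S$, $y\in Y$, with $W_{J_y}$ finite, such that $\{y;\ s\in J_y\}$ is a non-empty subtree for each $s\in S$, and any $s,t$ with $st$ of finite order lie in a common $J_y$. The subset attached to an edge $\{y,y'\}$ is $J_y\cap J_{y'}$.

By (R5), $\La$ is the fundamental group of the corresponding tree of groups $P^\pm_J$, for either sign. Let $\ca$ be the Bass-Serre tree of $W$, and let $\ct_\pm$ be the two Bass-Serre trees of $\La$. They are locally finite, and the actions are without inversion. There are $N$-equivariant embeddings
\[
\ca\to\ct_\pm,\qquad v=wW_{J_y}\mapsto v^\pm=wP^\pm_{J_y}.
\]
We view a vertex of $\ca$ as a finite set of chambers, labelled by $y$. Adjacent vertices have a chamber in common. The group $U_\a$ fixes $v^+$ if $v$ meets $\a$, and fixes $v^-$ if $v$ meets $-\a$.

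If $e$ is a neighbor of $v$, the \emph{branch} $\ca(v,e)$ is the component of $\ca-\{v\}$ containing $e$. For $u\ne v$ we set $\Sh(u,v)=\{x;\ v\in[u,x]\}$.

\subsection{Walls}\label{walls}
The \emph{wall} $M_\a$ is the subtree of $\ca$ fixed by $r_\a$. Its vertices are those which meet both $\a$ and $-\a$. Hence the vertices of a subtree disjoint from $M_\a$ are either all contained in $\a$ or all contained in $-\a$. Two walls meet if and only if the product of their reflections has finite order. In particular strictly nested roots have disjoint walls. Fix $N_0$ such that every vertex lies on fewer than $N_0$ walls.

For a chamber $c$ and a vertex $v$, set
\[
U^\pm(c,v)=\<U_\g;\ v\in M_\g,\ c\in\pm\g\>.
\]
The groups $TU^\pm(c,v)$ are Borel subgroups of $L_v$. Every element of $U^\pm(c,v)$ is a product of fewer than $N_0$ elements of the indicated root groups. Moreover
\begin{equation}\label{fix}
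\text{if $c\in u$, then $U^\pm(c,v)$ fixes $x^\pm$ for all $x\in[u,v]$.}
\end{equation}
Indeed, if $v\in M_\g$, then either $x\in M_\g$, or $[u,x]$ is disjoint from $M_\g$ and $x$ is on the same side of $\g$ as $c$.

\subsection{Codistance}
By (R2), every pair consisting of a simplex of $\ct_+$ and a simplex of $\ct_-$ is $\La$-equivalent to a pair $(u^+,v^-)$, where $(u,v)$ is unique up to $W$. So there is a unique $\La$-invariant function $d$ on pairs of vertices with
\[
d(u^+,v^-)=\dist(u,v).
\]
It changes by $\pm1$ when one argument is replaced by a neighbor. Pairs of vertices have finite stabilizers by (R3), and there are finitely many orbits of pairs with a given value of $d$.

\begin{lem}\label{rect}
Let $a,a'\in\ct_+$ be adjacent and let $b,b'\in\ct_-$ be adjacent. If one of the four codistances is at least $2$, then
\[
d(a,b)+d(a',b')=d(a,b')+d(a',b).
\]
\end{lem}

\begin{proof}
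We may assume that both edges come from $\ca$. By hypothesis they come from distinct edges, and the identity holds for any two distinct edges of a tree.
\end{proof}

\subsection{The trace of a path}

\begin{lem}\label{trace}
Let $c$ be a chamber and let $b_0,\dots,b_n$ be a path in $\ct_-$ with $b_0=v_0^-$. There are a path $v_0,\dots,v_n$ in $\ca$ and elements $x_i\in U^+(c,v_{i-1})$ such that $b_i=x_1\cdots x_i\,v_i^-$. If $c\in u$, then $d(u^+,b_i)=\dist(u,v_i)$.
\end{lem}

\begin{proof}
By (R4) and the Bruhat decomposition of $L_v$, every edge at $v^-$ is a $U^+(c,v)$-translate of an edge coming from $\ca$. The first assertion follows by induction. The second holds because the $x_i$ fix $u^+$.
\end{proof}

We call $(v_i)$ the \emph{trace} of the path relative to $c$. The same holds with the signs exchanged.

\section{Commuting subgroups}

In this section and the next we assume \BC.

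\subsection{Intervals of roots}

\begin{lem}\label{C0}
There is $C_0\ge1$ such that $[U_\a,U_\b]=1$ whenever $\a\subset\b$ and $\dist(M_\a,M_\b)\ge C_0$.
\end{lem}

\begin{proof}
Let $[x,y]$ be the shortest segment from $M_\a$ to $M_\b$. Choose chambers $c\in x\cap\a$ and $c'\in y\cap(-\b)$. The number of roots $\de$ with $c\in\de$, $c'\notin\de$ is $\ell(c\i c')$, which tends to infinity with $\dist(x,y)$. Each $M_\de$ meets $[x,y]$ in a non-empty segment, and each vertex lies in fewer than $N_0$ of these segments. So if $\dist(x,y)$ is large, we can find $n$ of them which are pairwise disjoint and avoid $x$ and $y$. The corresponding walls are disjoint from each other and from $M_\a$ and $M_\b$. All the roots involved contain $c$ and not $c'$, so they are nested. Since $x\subset\de$ and $y\subset-\de$, we have $\a\subsetneq\de\subsetneq\b$. Now apply \BC.
\end{proof}

\begin{lem}\label{interval}
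Let $\{\a,\g\}$ be prenilpotent, $v\in M_\g-M_\a$, and $\de\in\,]\a,\g[$. Then $M_\de$ lies in the same branch at $v$ as $M_\a$, and $v\subset\de$ if and only if $v\subset\a$. If $[U_\a,U_\g]\ne1$, then $\dist(v,M_\de)\ge\dist(v,M_\a)-C_0$.
\end{lem}

\begin{proof}
Suppose that $M_\a$ and $M_\g$ have a vertex $z$ in common. Any two of $\a,\g,\de$ span the same plane, so a vertex on two of the three walls lies on the third. The vertex of $M_\de$ nearest to $v$ lies on $[v,z]\subset M_\g$, hence on $M_\a$. This gives the assertions on the branch and the distance.

Otherwise $\de$ is strictly between the nested roots $\a$ and $\g$. Then $M_\de$ is disjoint from $M_\a$ and $M_\g$, and these lie on opposite sides of $\de$. So $M_\de$ meets the shortest segment between them, and lies in the component of $\ca-M_\g$ containing $M_\a$. This component is attached by a single edge to a vertex $z\in M_\g$. It therefore lies in one branch at $v$, and
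\[
\dist(v,M_\de)>\dist(v,z)=\dist(v,M_\a)-\dist(M_\g,M_\a).
\]
The bound on the distance follows from Lemma \ref{C0}.

Finally, if $v\subset\pm\a$, then $\emptyset\neq v\cap(\pm\g)\subset\pm\de$. As $v\notin M_\de$, we get $v\subset\pm\de$.
\end{proof}

\subsection{Conjugation by a Levi subgroup}
Set $K=(N_0+1)C_0$.

\begin{prop}\label{commute}
Let $e\ne e'$ be neighbors of $v$, and let $\a,\b$ be roots with
\[
v\subset(-\a)\cap\b,\quad M_\a\subset\ca(v,e),\quad M_\b\subset\ca(v,e'),\quad\dist(v,M_\a)\ge K.
\]
If $l\in L_v$ fixes $e^+$, then $lU_\a l\i$ commutes with $U_\b$.
\end{prop}

\begin{proof}
Choose $c\in\a$ and $c'\in-\b$. The vertices containing $c$ lie in $\ca(v,e)$, and those containing $c'$ lie in $\ca(v,e')$. By the Bruhat decomposition of $L_v$ we can write
\[
l=x'nx,\qquad x\in U^+(c,v),\quad x'\in U^-(c',v),\quad n\in N\cap L_v.
\]
Let $w\in W$ be the image of $n$. By \eqref{fix}, $x$ fixes $e^+$ and $x'$ fixes $e'^-$. Hence $\dist(we,e')=d(le^+,e'^-)=2$, and so $we\ne e'$.

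Consider the sets of roots
\begin{align*}
\mathfrak A_j&=\{\a';\ c\in\a',\ v\subset-\a',\ M_{\a'}\subset\ca(v,e),\ \dist(v,M_{\a'})\ge j\},\\
\mathfrak B&=\{\b';\ c'\notin\b',\ v\subset\b',\ M_{\b'}\subset\ca(v,e')\},
\end{align*}
and write $U(\mathfrak A_j)$, $U(\mathfrak B)$ for the groups generated by their root groups.

Let $v\in M_\g$ and $c\in\g$. Then $\g$ is prenilpotent with every $\a'\in\mathfrak A_j$, since both contain $c$ and neither meets $v\cap(-\g)$. By (R1) and Lemma \ref{interval}, $U_\g$ conjugates $U(\mathfrak A_j)$ into $U(\mathfrak A_{j-C_0})$. Thus $xU_\a x\i\subset U(\mathfrak A_{C_0})$. In the same way $U^-(c',v)$ normalizes $U(\mathfrak B)$, so $x'^{-1}U_\b x'\subset U(\mathfrak B)$.

It remains to see that $U_{w\a'}$ commutes with $U_{\b'}$ for $\a'\in\mathfrak A_{C_0}$ and $\b'\in\mathfrak B$. A vertex meeting $w\a'$ lies in $\ca(v,we)$, hence outside $\ca(v,e')$, and so it is contained in $\b'$. Thus $w\a'\subset\b'$. The two walls are at distance at least $C_0$, and Lemma \ref{C0} applies.
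\end{proof}

\section{Connectivity modulo the centralizer}

\subsection{The graph of a tuple}\label{graph}
Let $\bg=(g_1,\dots,g_m)$ be a tuple in $\La$, and let $Z$ be its centralizer. We assume that $\bg$ was obtained from some tuple by appending all products of two entries. This does not affect questions of conjugacy.

If every entry of $\bg$ is elliptic on $\ct_\pm$, then the entries have a common fixed vertex \cite[I.6.5]{Se}, and we let $A_\pm(\bg)$ be their common fixed subtree. Otherwise we let $A_\pm(\bg)$ be the axis of the first hyperbolic entry. For $r\ge1$, let $A^r_\pm(\bg)$ be the set of vertices of $A_\pm(\bg)$ which every entry moves by at most $r$. Displacement functions are convex, so this is a subtree or empty.

Let $\G^r_D(\bg)$ be the graph with vertex set
\[
\{(a,b)\in A^r_+(\bg)\times A^r_-(\bg);\ d(a,b)\le D\},
\]
in which an edge replaces one coordinate by a neighbor. The group $Z$ acts on it. The main result of this section is the following.

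\begin{thm}\label{main}
There is a constant $C$, independent of $\bg$ and $r$, such that all vertices of $\G^r_r(\bg)$ lie in one connected component of $Z\backslash\G^r_{2r+C}(\bg)$.
\end{thm}

The proof occupies \S\ref{stair}--\S\ref{hyp}.

\subsection{Reduction to one coordinate}\label{stair}

\begin{lem}\label{staircase}
Any two vertices of $\G^r_r(\bg)$ are the ends of a sequence of vertices of $\G^r_r(\bg)$ in which consecutive terms have a coordinate in common.
\end{lem}

\begin{proof}
Join the coordinates by paths $a_0,\dots,a_k$ in $A^r_+(\bg)$ and $b_0,\dots,b_n$ in $A^r_-(\bg)$, and put $f(i,j)=d(a_i,b_j)$. By induction on $k+n$ it suffices to find, when $k+n>0$, an $i>0$ with $f(i,0)\le r$ or a $j>0$ with $f(0,j)\le r$.

Suppose there is none. Then $k,n>0$, and we claim that
\[
f(i,j)=f(i,0)+f(0,j)-f(0,0)
\]
for all $i,j$. Let $i,j>0$ and assume this for smaller values of $i+j$. Then $f(i-1,j)\ge f(0,j)>r\ge1$, and Lemma \ref{rect} gives the formula for $(i,j)$. The claim implies $f(k,n)>r$, a contradiction.
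\end{proof}

By symmetry it is now enough to connect two vertices $(a,b)$ and $(a,b')$ of $\G^r_r(\bg)$.

\subsection{Excursions}
Fix $u\in\ca$ and a chamber $c\in u$. Let $v$ be a vertex with $\dist(u,v)=r+jK$, where $1\le j\le N_0$. Let $o,p\in[u,v]$ be the vertices with $\dist(u,o)=r$ and $\dist(p,v)=K$. We call $v$ \emph{stable} if every wall containing $[o,p]$ contains $v$.

Every segment of length $r+N_0K$ starting at $u$ contains a stable vertex. Indeed, the set of walls containing $[o,x]$ decreases as $x$ moves away from $o$, and it has fewer than $N_0$ elements for $x=o$.

\begin{prop}\label{excursion}
There is a constant $C_1$, independent of $\bg$, $r$, $u$ and $c$, with the following property. Let $v$ be stable. Suppose that every $g_i$ moves $u^+$ by at most $r$ and fixes a path $v^-=b_0,\dots,b_n$ in $\ct_-$, whose trace relative to $c$ lies in $\Sh(u,v)$ and ends at $v$. Then there is $z\in Z$ such that $zu^+=u^+$ and $\dist(b_0,zb_n)\le C_1$.
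\end{prop}

\begin{proof}
Let $e$ be the neighbor of $v$ on $[o,v]$, and let $H$ be the finite stabilizer of $(o^+,v^-)$.

\emph{Step 1: splitting $g_i$.} The group $L=\<U_\a;\ [o,v]\subset M_\a\>$ lies in $L_v$ and fixes $x^\pm$ for all $x\in[o,v]$. Let $F$ be generated by the $L$-conjugates of the groups $U_\a$ with $v\subset-\a$ and $M_\a\subset\Sh(v,p)$. It fixes $v^-$. We claim that $g_i\in FH$.

Consider the path from $o^+$ to $g_io^+$ made of $[o^+,u^+]$, $[u^+,g_iu^+]$ and $g_i[u^+,o^+]$. Since $g_i$ fixes $v^-$ and the middle segment has length at most $r$, we have $d(\cdot,v^-)\ge\dist(o,v)$ along the path, with equality at both ends. So its trace relative to a chamber $c'\in v$ stays in $\Sh(v,o)$ and ends at $o$. By Lemma \ref{trace}, $g_io^+=yo^+$, where $y$ is a product of elements of groups $U_\a$ such that $c'\notin\a$ and $M_\a$ meets $\Sh(v,o)$.

If such a wall contains $p$, then it contains $[o,p]$, hence $v$ by stability, and $U_\a\subset L$. If it does not, then it lies in $\Sh(v,p)$ and $v\subset-\a$, so $U_\a\subset F$. Thus $y\in FL$ and $y\i g_i\in H$. As $L\subset H$, we obtain
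\[
g_i=f_ik_i,\qquad f_i\in F,\quad k_i\in H.
\]

\emph{Step 2: the endpoint.} Let $V$ be generated by the $U^+(c,v)$-conjugates of the groups $U_\b$ with $v\subset\b$ and $M_\b\subset\Sh(o,v)-\{v\}$. By \eqref{fix}, $V$ fixes $u^+$ and $o^+$.

By Lemma \ref{trace}, $b_n$ is obtained from $v^-$ by a product of elements of groups $U_\b$ such that $c\in\b$ and $M_\b$ meets $\Sh(u,v)=\Sh(o,v)$. Such a group lies in $U^+(c,v)$ if $v\in M_\b$, and in $V$ otherwise. Since $U^+(c,v)$ normalizes $V$ and fixes $v^-$, we have $b_n=xv^-$ for some $x\in V$.

Both $L$ and $U^+(c,v)$ lie in $L_v$ and fix $e^+$. So $F$ and $V$ commute by Proposition \ref{commute}. In particular $f_i$ fixes $xv^-$, and therefore so does $k_i$. It follows that $x\i k_ix\in H$.

\emph{Step 3: finiteness.} Put $E=\{k_1,\dots,k_m\}\subset H$, and let $\varphi\colon E\to H$ be the map $k\mapsto x\i kx$. Among the elements of $V$ inducing $\varphi$, choose $x_0$ with $\dist(v^-,x_0v^-)$ minimal. This minimum depends only on the $N$-orbit of
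\[
(o,\ v,\ U^+(c,v),\ E,\ \varphi).
\]
Since $\dist(o,v)\le N_0K$, there are finitely many such orbits. Let $C_1$ be the largest of the minima which occur.

The element $z=x_0x\i$ lies in $V$, so it fixes $u^+$ and commutes with the $f_i$. It commutes with the $k_i$ by the choice of $x_0$. Hence $z\in Z$, and $zb_n=x_0v^-$.
\end{proof}

\subsection{The elliptic case}
Suppose that $A_-(\bg)$ is the common fixed subtree. After conjugating we may assume that $a=u^+$ and that $b$ comes from $\ca$. Take a path $b=b_0,\dots,b_n=b'$ in $A_-(\bg)$, and consider its trace relative to $c\in u$.

Let $v$ run over the stable vertices for which $[u,v]$ contains no other stable vertex. The sets $\Sh(u,v)$ are pairwise disjoint. They cover all vertices at distance at least $r+N_0K$ from $u$, and they contain neither end of the trace.

Let $b_i,\dots,b_j$ be a maximal subpath with trace in one of these sets. Its trace begins and ends at $v$. Apply Proposition \ref{excursion}, after translating by the element $(x_1\cdots x_i)\i$ of Lemma \ref{trace} and conjugating $\bg$ accordingly. We obtain $z\in Z$ fixing $a$ with $\dist(b_i,zb_j)\le C_1$. The segment $[b_i,zb_j]$ is fixed by $\bg$, and $d(a,\cdot)\le r+N_0K+C_1$ on it. Replacing all these subpaths, we connect $(a,b)$ to $(a,b')$ in $Z\backslash\G^r_{r+N_0K+C_1}(\bg)$.

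\subsection{The hyperbolic case}\label{hyp}
Suppose that $A_-(\bg)$ is the axis $(b_k)_{k\in\mathbb Z}$ of an entry $h$, with $hb_k=b_{k+t}$ and $0<t\le r$. Put $f(k)=d(a,b_k)$. Let $[i,j]$ be a maximal interval of indices between $b$ and $b'$ on which $f\ge r+2$. Then $f(i)=f(j)=r+2$.

For $k\in[i,j]$ we have $d(\cdot,b_k)\ge2$ on the segment $[a,h\i a]$. By Lemma \ref{rect}, the number
\[
f(k+t)-f(k)=d(h\i a,b_k)-d(a,b_k)
\]
is independent of $k\in[i,j]$. So $f$ is monotone on each residue class modulo $t$ in $[i,j]$, and it attains its maximum within distance $t$ of $i$ or $j$. Hence $f\le2r+2$ between $b$ and $b'$.

This proves Theorem \ref{main}, with $C=N_0K+C_1+2$.

\section{The conjugacy problem}

\subsection{Computing in $\La$}
The next lemma does not require \BC.

\begin{lem}\label{compute}
Assume that $\La$ is recursively presented. Then its word problem is solvable, and the actions on $\ct_\pm$ and the function $d$ are computable. Given two pairs of vertices, one can list the elements of $\La$ taking the first to the second.
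\end{lem}

\begin{proof}
The groups $B_\pm$ are generated by recursively enumerable sets of words. So by enumeration we find, for a given element, decompositions in $B_\epsilon wB_{\epsilon'}$ for all signs, and $w$ is unique in each case. This decides membership in each $P_J^\pm$ and computes $d$. It also decides membership in the finite group $T=B_+\cap B_-$, whose elements are told apart by a further enumeration. The neighbors of a vertex are listed by means of finitely many fixed transversals.

By (R3), the elements taking one pair of chambers to another can be listed from the two decompositions in $B_+WB_-$. A pair of vertices contains finitely many pairs of chambers, so the last assertion follows.
\end{proof}

\subsection{Proof of Theorem B}
An element $h$ is hyperbolic on $\ct_\pm$ if and only if $\dist(x,h^2x)>\dist(x,hx)$ for one, equivalently every, vertex $x$. In that case $x$ is on the axis if and only if $\dist(x,h^2x)=2\dist(x,hx)$. So membership in the graphs of \S\ref{graph} is decidable.

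Given tuples $\bg,\bh$ of length $m$ as in \S\ref{graph}, find $r$ and vertices $(a,b)\in\G^r_r(\bg)$ and $(a',b')\in\G^r_r(\bh)$. Consider the triples $(\mathbf k,x,y)$ with $\mathbf k$ conjugate to $\bg$ and $(x,y)\in\G^r_{2r+C}(\mathbf k)$. They form finitely many $\La$-orbits. Indeed, there are finitely many orbits of pairs $(x,y)$, and only finitely many elements move both $x$ and $y$ by at most $r$. By Lemma \ref{compute}, we can decide whether two triples are in the same orbit.

Starting from $(\bg,a,b)$ and moving one coordinate at a time, we can therefore list the component of $(a,b)$ in $Z\backslash\G^r_{2r+C}(\bg)$. If the orbit of $(\bh,a',b')$ occurs, then $\bg$ and $\bh$ are conjugate. Conversely, if $\bg=\lambda\bh\lambda\i$, then $(\lambda a',\lambda b')\in\G^r_r(\bg)$, and this orbit occurs by Theorem \ref{main}. \qed

\smallskip
The algorithm uses the constant $C$ of the given group. We do not claim that it is uniform in $\La$.

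\subsection{Proof of Theorem A}
Tits' presentation \cite{Ti1} shows that $\La$ is recursively presented. The group carries an RGD system indexed by the real roots, where $\a$ corresponds to the half-space $\{w;\ w\i\a>0\}$. If $\{\a,\b\}$ is prenilpotent and $\a+\b$ is not a root, then $U_\a$ and $U_\b$ commute. So Theorem A follows from Theorem B and the next proposition. Chains of nested roots are used in a similar way by Caprace \cite{Ca}.

\begin{prop}
Under the assumptions of Theorem A there is an $n$ such that $\a+\b$ is not a root whenever $\a\subsetneq\de_1\subsetneq\dots\subsetneq\de_n\subsetneq\b$ are real roots.
\end{prop}

\begin{proof}
We use \cite[Chapter 5]{Kac}, and take the invariant form to be integral. If $\de\subsetneq\g$ are real roots, then $a=\<\g,\de^\vee\>$ and $b=\<\de,\g^\vee\>$ are positive and $ab\ge4$. Set
\[
\eta=\begin{cases}\g-\de,&\text{if }a,b\ge2,\\ \g-2\de,&\text{if }b=1,\\ 2\g-\de,&\text{if }a=1.\end{cases}
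\]
Root strings show that $\eta$ is a root. In each case $(\eta,\eta)\le0$ and $(\eta,\de)\ge0$. So $\eta$ is imaginary. It is positive, since $w\i\eta>0$ for $w\in\g\cap(-\de)$. We claim that for every real root $\a\subsetneq\de$,
\begin{equation}\label{mono}
(\eta,\a)\ge0,\quad\text{and equality implies }(\eta,\de)=0.
\end{equation}

Let $\Omega$ be the set of chambers $w$ such that $(\eta,\zeta)\le0$ for all real roots $\zeta\ni w$. It is non-empty by \cite[Proposition 5.2]{Kac}, and it is stable under the reflections fixing $\eta$. If $(\eta,\a)<0$, then $\Omega\subset\a$. If $(\eta,\a)=0$, then $\Omega$ is $r_\a$-stable and so meets $\a$. In both cases $\Omega$ meets $\de$, whence $(\eta,\de)=0$. Then $\Omega$ is $r_\de$-stable, which excludes $\Omega\subset\a$. This proves \eqref{mono}.

Now suppose that $\a+\b$ is a root. Then $(\a,\b)$ is bounded above by a constant, because the norms of roots are. By \eqref{mono} for the chains $\a\subsetneq\de_i\subsetneq\b$ and $-\b\subsetneq-\de_i\subsetneq-\a$, the positive integers $(\a,\de_i)$ and $(\b,\de_i)$ are at most $2(\a,\b)$. So if $n$ is large, there are $i<j$ such that $\de_i$ and $\de_j$ have the same norm and the same products with $\a$ and with $\b$.

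The root attached to this pair is $\eta=\de_j-\de_i$, and it is orthogonal to $\a$ and $\b$. By \eqref{mono} it is orthogonal to $\de_i$, and hence isotropic. After applying an element of $W$, it is a multiple of the null root of an affine subdiagram $J$ \cite[Proposition 5.7]{Kac}.

A real root orthogonal to $\eta$ is supported either on $J$ or on the nodes not joined to $J$. Since $\de_i+\eta$ is a root, $\de_i$ is supported on $J$. So are $\a$ and $\b$, since they are not orthogonal to $\de_i$. As $W$ is virtually free, $J$ has rank two, and by assumption it is of type $A_1^{(1)}$. In this type the sum of two real roots with positive product is never a root. This is a contradiction.
\end{proof}

\section{An unsolvable case, and examples}

\subsection{A family of twin tree lattices}
Exotic trivalent Moufang twin trees were first constructed by Tits \cite[1995/96, \S5.4]{Ti2}, and Bischof \cite{Bi1}, \cite{Bi2} has a general theory of RGD systems over $\mathbb F_2$ with prescribed commutation relations. The groups below are of this kind. We construct them directly as amalgams, in the manner of \cite{RR}.

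For every even $n>0$ choose a set $E(n)$ of odd integers between $0$ and $n$, stable under $k\mapsto n-k$. Let $X$ be the group generated by involutions $x_k$, $k\in\mathbb Z$, such that the $x_k$ with $k$ odd are central and
\[
[x_i,x_j]=\prod_{k\in E(j-i)}x_{i+k}\qquad(i<j\text{ even}).
\]
This is a central extension of one $\mathbb F_2$-vector space by another, given by a bilinear cocycle. So every element is uniquely an ordered product of distinct generators. The maps $x_k\mapsto x_{k+2}$ and $x_k\mapsto x_{-k}$ are automorphisms. Let $X'$ be a second copy of $X$, with generators $y_k$. We write $X_{\ge1}=\<x_k;\ k\ge1\>$, and so on.

Let $\<x_1,r_1\>$ and $\<y_0,r_0\>$ be copies of $S_3$, each generated by two transpositions. Put
\[
P_1=\<x_1,r_1\>*_{\<x_1\>}X_{\ge1},\quad P_0=\<y_0,r_0\>*_{\<y_0\>}X'_{\le0},\quad U=X_{\ge1}*X'_{\le0}.
\]
Map $U$ to $P_1$ by the inclusion of $X_{\ge1}$ and by $y_k\mapsto r_1x_{2-k}r_1$. Map $U$ to $P_0$ by the inclusion of $X'_{\le0}$ and by $x_k\mapsto r_0y_{-k}r_0$. Both maps are injective by the normal form theorem for amalgams, because $r_1x_1r_1\notin\<x_1\>$ and $r_0y_0r_0\notin\<y_0\>$. Set
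\[
\La_E=P_0*_UP_1.
\]

The retraction $P_1\to\<x_1,r_1\>$ killing $X_{\ge2}$ maps $U$ onto $\<x_1\>$. Hence $r_1$ and $r_1x_1r_1$ are not in $U$. Likewise $r_0$ and $r_0y_0r_0$ are not in $U$. In particular $W=\<r_0,r_1\>$ is infinite dihedral. Let $r_i$ act on $\mathbb R$ as the reflection in $i$. The chambers are the intervals $(k,k+1)$, with base chamber $(0,1)$, and the roots are $\pm\a_k$, where $\a_k=(-\infty,k)$.

The group $W$ acts freely on the roots, with orbit representatives $\a_1$ and $-\a_0$. Define the root groups $W$-equivariantly by $U_{\a_1}=\<x_1\>$ and $U_{-\a_0}=\<y_0\>$. By induction, $U_{\a_k}=\<x_k\>$ for $k\ge1$ and $U_{-\a_k}=\<y_k\>$ for $k\le0$. So the positive root groups generate $U$. The element $\tau=r_1r_0$ conjugates $x_k$ to $x_{k+2}$ for $k\ge1$. Hence $X$ embeds in $\La_E$, with $U_{\a_k}=\<x_k\>$ for all $k$.

These groups form an RGD system with $T=1$. Every prenilpotent pair is $W$-conjugate to some $\{\a_i,\a_j\}$, which gives the commutator axiom. The element $r_1$ lies in $U_{-\a_1}x_1U_{-\a_1}$, and similarly for $r_0$. We have seen that the groups of the negative simple roots are not contained in $U$. Finally, the root groups generate $\La_E$.

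Thus $\La_E$ is a twin tree lattice (see \cite{CR2}). The trees $\ct_\pm$ are trivalent, and their edges are the chambers of the two buildings.

\subsection{Conjugacy of elements of $X$}

\begin{prop}\label{fusion}
Two non-trivial elements of $X$ are conjugate in $\La_E$ if and only if they are conjugate in $X\rtimes\<\tau\>$.
\end{prop}

\begin{proof}
Order the chambers from left to right. By (R3), the stabilizer of $(c_1^+,c_2^-)$ is generated by the $x_k$ with $c_1<k<c_2$ if $c_1<c_2$, and is trivial if $c_1=c_2$. Put
\[
\Pi=\{(xc_1^+,xc_2^-);\ x\in X,\ c_1<c_2\}.
\]
Let $1\ne g\in X$. Then $g$ fixes some pair in $\Pi$. We claim that every pair of edges fixed by $g$ lies in $\Pi$.

The fixed sets of $g$ are subtrees, so it suffices to start from a fixed pair in $\Pi$ and replace one edge by an adjacent fixed edge. Conjugating by $X$, we may assume that the pair is $(c_1^+,c_2^-)$. The edges adjacent to $c_2^-$ at its endpoint $k$ have the form $xc^-$, where $x\in\<x_k\>$ and $c$ has endpoint $k$. Since $c_1<k$, the element $x$ fixes $c_1^+$, and $c_1\le c$. Equality is impossible, as $g\ne1$ fixes the new pair. So the new pair is in $\Pi$. The other coordinate is treated in the same way, and the claim follows.

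Suppose that $h=\lambda\i g\lambda\in X$, and let $h$ fix $(c_1^+,c_2^-)$ with $c_1<c_2$. By the claim, $\lambda(c_1^+,c_2^-)=x(c_3^+,c_4^-)$ with $x\in X$ and $c_3<c_4$. By (R2) some $w\in W$ takes $(c_1,c_2)$ to $(c_3,c_4)$. It preserves the order, so $w\in\<\tau\>$. Hence $\lambda\in xwX$.
\end{proof}

\subsection{Proof of Theorem C}
Let $f\colon\mathbb N\to\mathbb N$ be a computable function with non-recursive image. Choose a computable sequence of integers $m_t\equiv3\pmod4$ with $m_t>4f(t)+1$ and $m_{t+1}>2m_t$. Put
\[
E(2m_t)=\{m_t\},\qquad E(m_t+4f(t)+1)=\{4f(t)+1,\ m_t\},
\]
and $E(n)=\emptyset$ for all other $n$. The two arguments above are distinct and lie in $(m_t,2m_t]$. So $E$ is well defined and computable. Hence $\La_E$ is recursively presented, and its word problem is solvable by Lemma \ref{compute}.

The commutators $[x_0,x]$, $x\in X$, form the subgroup generated by all $x_{\pm m_t}$ and $x_{\pm(4f(t)+1)}$. The conjugates of $x_0$ in $X\rtimes\<\tau\>$ are the elements $x_{2i}[x_{2i},x]$. By Proposition \ref{fusion}, for $a\in\mathbb N$ the element $x_0x_{4a+1}$ is conjugate to $x_0$ in $\La_E$ if and only if $a$ is in the image of $f$. \qed

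\subsection{Examples}\label{examples}
We list some groups to which Theorem A applies.

\subsubsection{Rank two} Every generalized Cartan matrix of rank two is symmetrizable, so only the affine type $A_2^{(2)}$ is excluded. If the off-diagonal entries are $-1$ and $-m$ with $m>4$, then the adjoint group over $\mathbb F_q$, $q>3$, is the subject of \cite[Corollary 3]{CR2}.

\subsubsection{Rank three} A Coxeter group of rank three which is not $2$-spherical is virtually free. So the theorem covers every symmetrizable matrix of rank three with some $a_{ij}a_{ji}\ge4$ and no pair $(-1,-4)$. One of these is the hyperbolic matrix
\[
\begin{pmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{pmatrix}
\]
of Feingold and Frenkel \cite{FF}, whose Weyl group is $PGL_2(\mathbb Z)$.

\subsubsection{Higher rank} Take any symmetrizable matrix with diagonal blocks of finite type and all other entries at most $-2$. Then $W$ is a free product of finite Weyl groups. In this way every finite type occurs among the Levi subgroups of a group covered by Theorem A.

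\end{document}
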